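\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\Dinj}{\mathbf{\Delta}_{\mathrm{inj}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Phieven}{\Phi_{\mathrm{even}}}
\newcommand{\Phiodd}{\Phi_{\mathrm{odd}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\title[M\"obius inversion via the bottom degeneracy]
{Decomposition spaces and M\"obius inversion: a proof via the bottom degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

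\begin{document}

\begin{abstract}
  We give a short proof of the M\"obius inversion principle of
  G\'alvez-Carrillo, Kock and Tonks for complete decomposition spaces. The
  equivalence pairs each nondegenerate simplex $\sigma$ with $s_0\sigma$, and
  it is read off from three instances of the decomposition-space axiom and
  two simplicial identities. The proof uses neither the detection of
  degeneracy on principal edges nor the unit and associativity laws for
  convolution. It therefore also yields a one-sided inversion formula for
  some simplicial spaces that have no incidence algebra. We deduce the
  numerical inversion formula, and include a brief proof of the
  characterisation of split simplicial spaces as left Kan extensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By a formula of Philip Hall, the M\"obius function of a locally finite poset
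counts chains of even length minus chains of odd length
\cite[Proposition~3.8.5]{Stanley}. Content, Lemay and Leroux~\cite{CLL}
extended the formula to M\"obius categories, and Lawvere and Menni~\cite{LM}
lifted it from numbers to sets by moving the negative terms to the other
side. G\'alvez-Carrillo, Kock and Tonks~\cite{GKT2} established it for
decomposition spaces~\cite{GKT1}, the unital $2$-Segal spaces of Dyckerhoff
and Kapranov~\cite{DK}, under a single hypothesis.

\medskip
\noindent\emph{Definition.} A decomposition space $X$ is \emph{complete} if
the map $s_0:X_0\to X_1$ is a monomorphism of $\infty$-groupoids.
\medskip

The role of chains of length $n$ is now taken by the space $\vec X_n$ of
nondegenerate $n$-simplices, which defines an element $\Phi_n$ of the
incidence algebra. Our purpose is to simplify the proof of the following
result, which is \cite[Theorem~3.8]{GKT2}.

\medskip
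\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Every complete decomposition
space admits explicit equivalences
\[
  \zeta*\Phieven\;\simeq\;\varepsilon+\zeta*\Phiodd,
  \qquad
  \Phieven*\zeta\;\simeq\;\varepsilon+\Phiodd*\zeta,
\]
and each of the four sides is equivalent to $\sum_{n\geq0}\Phi_n$.}
\medskip

As in \cite{GKT2}, the theorem is obtained by summing the relations
$\zeta*\Phi_n\simeq\Phi_n+\Phi_{n+1}$. The difference lies in how these are
proved. We observe that $\zeta*\Phi_n$ is the preimage of $\vec X_n$ under the
bottom face map $d_0$, and sort the simplices of this preimage into degenerate
and nondegenerate ones:
\[
  d_0^{-1}(\vec X_n)\;=\;s_0(\vec X_n)+\vec X_{n+1}.
\]
Section~\ref{sec:prelim} contains the definitions, and
Section~\ref{sec:inversion} derives the theorem from them without appeal to
any earlier result about decomposition spaces.

The remaining sections are complements. In Section~\ref{sec:onesided} we note
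that the argument needs only part of the axiom, and give an example where it
applies although the intermediate steps of the earlier proofs are false. In
Section~\ref{sec:numerical} we pass to rational coefficients and recover
\cite[Theorem~8.9]{GKT2}. Section~\ref{sec:split} is an independent digression
on the other theorem announced in the introduction of \cite{GKT2}, which
identifies semi-simplicial spaces with split simplicial spaces.

\medskip
\noindent\textbf{Related work.}
The original proof stratifies each $X_n$ by words recording which principal
edges are degenerate \cite[2.8, 2.12]{GKT2}, matches the strata with images of
degeneracy maps \cite[2.13, 2.16]{GKT2}, and shows that convolution
concatenates words \cite[3.5]{GKT2}. The shortest alternative known to us is
the geometric-series argument: write $\zeta\simeq\varepsilon+\Phi_1$, and apply
the unit law and the product formula $\Phi_p*\Phi_q\simeq\Phi_{p+q}$. Carlier
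and Kock~\cite{CK} argue this way with antipodes in the monoidal case, and the
product formula holds without monoidal structure too (\cite[3.6]{GKT2},
\cite{Crapo}). It rests in turn on the concatenation lemma and on the detection
of degeneracy on principal edges. Neither proof is long. What we gain is that
the words, the principal-edge criterion, the product formula and the unit law
all drop out. The equivalence constructed is the same as in \cite{GKT2}.

The ingredients we use are familiar. Pairing $\sigma$ with $s_0\sigma$ is the
classical contraction of a cone. It appears in simplicial homotopy theory as
the extra degeneracy of the d\'ecalage~\cite{Illusie}, and in poset theory as
a parity-reversing involution on chains. Extra degeneracies also enter
Carlier's one-sided inversion formulae for comodules over a decomposition
space~\cite{Carlier}. The fact that outer faces preserve nondegeneracy, which
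takes one line below, is part of \cite[Proposition~4.7]{GKT2}.

For the method of Section~\ref{sec:split} we claim no novelty. The
Eilenberg--Zilber lemma~\cite{EZ} is used for the same purpose by
Ivanov~\cite{Ivanov} for simplicial topological spaces, and by Carranza and
Kapulkin \cite[Corollary~A.14]{CaKa} for presheaves of sets. Hackney, Kock and
Steinebrunner~\cite{HKS} develop a homotopical version for Kan extension from
inert maps.

\section{Preliminaries on decomposition spaces and convolution}
\label{sec:prelim}

\begin{para}{Spaces and full subspaces.}
  Space means $\infty$-groupoid, and pullbacks are formed in the
  $\infty$-category $\Spc$ of spaces, where they distribute over sums. A
  \emph{full subspace} of $S$ is a union of components, so full subspaces can
  be handled as subsets of $\pi_0S$. Images are always taken as full
  subspaces, and the pullback of a full subspace along a map is its preimage.
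  A \emph{monomorphism} is a map that is an equivalence onto its image.
  Monomorphisms are stable under pullback.
\end{para}

\begin{para}{Decomposition spaces.}
  A map in the simplex category $\DD$ is \emph{active} if it preserves both
  end-points, and \emph{inert} if it is the inclusion of a subinterval. Given
  an active map $\alpha:[k]\to[l]$ and $a,b\geq0$, let
  $\alpha':[a+k+b]\to[a+l+b]$ be the active map which acts as $\alpha$ on the
  middle interval and leaves the first $a$ and last $b$ steps unchanged. It is
  the pushout of $\alpha$ along the inert inclusion of the middle interval. A
  \emph{decomposition space} is a simplicial space $X:\DD\op\to\Spc$ sending
  these pushouts to pullbacks:
  \begin{equation}\label{eq:axiom}
  \begin{tikzcd}
    X_{a+l+b}\ar[r,"(\alpha')^*"]\ar[d] & X_{a+k+b}\ar[d]\\
    X_l\ar[r,"\alpha^*"'] & X_k .
  \end{tikzcd}
  \end{equation}
  We shall use the following instances, for $n\geq0$ and $0\leq i<n$. The
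  first two have $(a,b)=(1,0)$ and the third has $(a,b)=(0,n)$.
  \[
  \begin{tikzcd}
    X_{n+1}\ar[r]\ar[d,"d_0"']\ar[dr,phantom,"\mathrm{(A)}"]
      & X_2\ar[d,"d_0"]\\
    X_n\ar[r,"g"'] & X_1
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    X_n\ar[r,"s_{i+1}"]\ar[d,"d_0"']\ar[dr,phantom,"\mathrm{(B)}"]
      & X_{n+1}\ar[d,"d_0"]\\
    X_{n-1}\ar[r,"s_i"'] & X_n
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    X_n\ar[r,"s_0"]\ar[d]\ar[dr,phantom,"\mathrm{(C)}"]
      & X_{n+1}\ar[d]\\
    X_0\ar[r,"s_0"'] & X_1
  \end{tikzcd}
  \]
  Here $g$ is the \emph{long edge} map, induced by the unique active map
  $[1]\to[n]$. We always regard $X_n$ as a space over $X_1$ by means of $g$.
  By uniqueness, every active map induces a map over $X_1$. This applies to
  all degeneracy maps and to the top map of (A).
\end{para}

\begin{para}{Convolution.}\label{conv}
  An element of the incidence algebra is a linear functor
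  $\Spc_{/X_1}\to\Spc$, given by a span $X_1\leftarrow F\to1$. We identify it
  with the space $F$ over $X_1$. The \emph{convolution} $F*G$ is the pullback
  of $F\times G$ along $(d_2,d_0):X_2\to X_1\times X_1$, mapped to $X_1$
  through $d_1:X_2\to X_1$. It preserves sums in each variable. The elements
  $\varepsilon$ and $\zeta$ are the spaces $X_0$ and $X_1$ over $X_1$. In
  particular, $\zeta*G$ is the pullback of $G$ along $d_0:X_2\to X_1$.
\end{para}

\begin{para}{Nondegenerate simplices.}\label{phi}
  A simplex is \emph{degenerate} if it lies in the image of some $s_i$. The
  other $n$-simplices form a full subspace $\vec X_n\subset X_n$, written
  $\Phi_n$ when regarded as a space over $X_1$. Thus $\Phi_0=\varepsilon$. The
  sums of the $\Phi_n$ over even and over odd $n$ are denoted $\Phieven$ and
  $\Phiodd$.
\end{para}

\section{M\"obius inversion for complete decomposition spaces}
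\label{sec:inversion}

Throughout this section $X$ is a complete decomposition space.

\begin{prop}\label{prop:step}
  For every $n\geq0$ we have $\zeta*\Phi_n\simeq\Phi_n+\Phi_{n+1}$.
\end{prop}

\begin{proof}
  Put $P_n:=d_0^{-1}(\vec X_n)\subset X_{n+1}$. Restricting the pullback (A)
  to $\vec X_n$ gives $\zeta*\Phi_n\simeq P_n$ over $X_1$.

  Since $d_0s_{i+1}=s_id_0$, no simplex of $P_n$ lies in the image of any
  $s_{i+1}$. Since $d_0s_0=\id$, we have $s_0\tau\in P_n$ if and only if
  $\tau\in\vec X_n$. So the degenerate part of $P_n$ is $s_0(\vec X_n)$.

  By (B), if $d_0\sigma$ is degenerate then so is $\sigma$. So the
  nondegenerate part of $P_n$ is all of $\vec X_{n+1}$, and
  \[
    P_n\;=\;s_0(\vec X_n)+\vec X_{n+1}.
  \]
  By (C) and completeness, $s_0:X_n\to X_{n+1}$ is a monomorphism, so
  $\vec X_n\simeq s_0(\vec X_n)$ over $X_1$.
\end{proof}

\begin{theorem}\label{thm:main}
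  Every complete decomposition space admits explicit equivalences
  \[
    \zeta*\Phieven\;\simeq\;\varepsilon+\zeta*\Phiodd,
    \qquad
    \Phieven*\zeta\;\simeq\;\varepsilon+\Phiodd*\zeta,
  \]
  and each of the four sides is equivalent to $\sum_{n\geq0}\Phi_n$.
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:step} gives
  \begin{align*}
    \zeta*\Phieven&\;\simeq\;(\Phi_0+\Phi_1)+(\Phi_2+\Phi_3)+\cdots,\\
    \varepsilon+\zeta*\Phiodd&\;\simeq\;\Phi_0+(\Phi_1+\Phi_2)+(\Phi_3+\Phi_4)+\cdots.
  \end{align*}
  For the other two sides, reverse the order of every $[n]$. This turns $X$
  into a complete decomposition space with the same $\varepsilon$, $\zeta$ and
  $\Phi_n$. It interchanges $d_0,d_2:X_2\to X_1$, and hence the two factors of
  the convolution product.
\end{proof}

\begin{para}{The equivalence.}
  The two sides of the first formula have been identified with
  $P_0+P_2+\cdots$ and $X_0+P_1+P_3+\cdots$. Each nondegenerate simplex
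  $\sigma$ occurs on one side, and is matched with $s_0\sigma$ on the other.
  In both directions, therefore, the equivalence applies $s_0$ to a
  nondegenerate simplex and $d_0$ to a degenerate one. For the nerve of a
  poset, $P_n$ consists of the chains $x_0\leq x_1<\dots<x_{n+1}$, and the
  rule is to repeat $x_0$ if $x_0<x_1$ and to delete it if $x_0=x_1$.
\end{para}

\begin{para}{Principal edges.}
  In \cite{GKT2} the space $\vec X_n$ is also described as the space of
  simplices whose principal edges are all nondegenerate. We have not used this
  description, but the theorem holds for it too. Indeed, the square
  \eqref{eq:axiom} for $\alpha:[1]\to[0]$ and $(a,b)=(i,n-1-i)$ shows that an
  $n$-simplex lies in the image of $s_i$ exactly when its edge $(i,i+1)$ is
  degenerate.
\end{para}

\section{One-sided inversion}
\label{sec:onesided}

The definitions in \ref{conv} and \ref{phi} make sense for any simplicial
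space, and the square (C) served only to show that $s_0$ is a monomorphism. We
have therefore also proved the following.

\begin{cor}\label{cor:onesided}
  Let $X$ be a simplicial space in which the squares \textup{(A)} and
  \textup{(B)} are pullbacks and all the maps $s_0:X_n\to X_{n+1}$ are
  monomorphisms. Then $\zeta*\Phieven\simeq\varepsilon+\zeta*\Phiodd$. \qed
\end{cor}

For a simplicial set the last hypothesis is automatic, since $d_0s_0=\id$.

\begin{para}{Example.}
  Let $X$ be the simplicial set obtained from $\Delta[2]$ by collapsing the
  edge $01$ to a point. Its $n$-simplices are the weakly increasing strings
  $x_0\cdots x_n$ in $\{0,1,2\}$ ending in $2$, together with one simplex
  $\bullet$ standing for all the other strings. The fibre of $d_0$ over
  $x_0\cdots x_n$ is the set of prefixes $x\leq x_0$, and its fibre over
  $\bullet$ is a point. Active maps preserve the first and last letters of a
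  string, so they induce bijections between these fibres. Hence (A) and (B)
  are pullbacks, and Corollary~\ref{cor:onesided} applies. Over the edge $02$
  the bijection is $02\leftrightarrow002$, \ $0012\leftrightarrow012$.

  Three facts used in the geometric-series argument fail for this $X$.
  \begin{enumerate}
  \item The principal-edge criterion fails: $012$ is nondegenerate, but its
    first edge is degenerate.
  \item The product formula fails: $\Phi_2$ is nonempty, whereas
    $\Phi_1*\Phi_1$ is empty because the nondegenerate edges $02$ and $12$
    both go from $\bullet$ to $2$.
  \item The unit law fails: $\varepsilon*\zeta$ has two elements over $02$,
    namely $002$ and $012$.
  \end{enumerate}
  By (1), the identification of word strata with images of degeneracy maps in
  the original proof fails as well.
\end{para}

\section{Inversion with rational coefficients}
\label{sec:numerical}

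\begin{para}{Cardinality.}\label{card}
  A space $S$ is \emph{finite} if it has finitely many components, each with
  finite homotopy groups of which only finitely many are nontrivial. Its
  \emph{cardinality} is
  $|S|=\sum_{s\in\pi_0S}\prod_{i>0}|\pi_i(S,s)|^{(-1)^i}$. By the long exact
  sequence of homotopy groups, if $E\to S$ has finite base and finite fibres
  $E_s$, then $E$ is finite and
  \begin{equation}\label{eq:card}
    |E|=\sum_{s\in\pi_0S}|S_{[s]}|\,|E_s|,
  \end{equation}
  where $S_{[s]}$ is the component of $s$ (see \cite[\S3]{HLA}). A space $F$
  over $X_1$ with finite fibres defines a function $|F|:\pi_0X_1\to\Q$,
  $f\mapsto|F_f|$.
\end{para}

\begin{para}{M\"obius decomposition spaces.}\label{mobius}
  A complete decomposition space is \emph{M\"obius} \cite[8.3]{GKT2} if the
  components of $X_1$ and the fibres of $d_1:X_2\to X_1$ are finite, and for
  each edge $f$ the fibre $(\Phi_n)_f$ is empty for large $n$. Functions on
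  $\pi_0X_1$ are then convolved by the rule
  \[
    (\varphi*\psi)(f)=\sum_{\tau\in\pi_0T}|T_{[\tau]}|\,
    \varphi(d_2\tau)\,\psi(d_0\tau),
    \qquad T:=(X_2)_f .
  \]
  The fibre of $(F*G)_f\to T$ over $\tau$ is $F_{d_2\tau}\times G_{d_0\tau}$.
  So if $F$ and $G$ have finite fibres then so has $F*G$, and
  $|F*G|=|F|*|G|$ by \eqref{eq:card}.
\end{para}

\begin{cor}
  In a M\"obius decomposition space, $\mu:=|\Phieven|-|\Phiodd|$ is well
  defined and satisfies $|\zeta|*\mu=|\varepsilon|=\mu*|\zeta|$.
\end{cor}

\begin{proof}
  The fibres of $\Phi_0$ are empty or contractible, and $\Phi_{n+1}$ is a
  summand of $\zeta*\Phi_n$. By induction every $\Phi_n$ has finite fibres.
  Over a given edge only finitely many of them are nonempty, so $\Phieven$ and
  $\Phiodd$ have finite fibres too. Now take cardinality in
  Theorem~\ref{thm:main}, and subtract.
\end{proof}

\section{Split simplicial spaces}
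\label{sec:split}

We end by showing that \cite[Theorem~5.19]{GKT2} can also be proved without
words or principal edges. The comparison of limit diagrams in the original
proof is replaced by the universal property of the Kan extension.

\begin{para}{Split spaces and conservative maps.}
  A simplicial space is \emph{split} if its degeneracy maps are monomorphisms
  and every face of a nondegenerate simplex is nondegenerate. A simplicial map
  is \emph{conservative} if its naturality squares for degeneracy maps are
  pullbacks. Such a map reflects degeneracy, that is, it preserves
  nondegenerate simplices. Write $\mathbf{Split}^{\mathrm{cons}}$ for the
  $\infty$-category with these objects and maps.
\end{para}

\begin{para}{Left Kan extension.}
  Let $j:\Dinj\to\DD$ be the inclusion of the injective maps, and let
  $j_!\dashv j^*$ be the adjunction between left Kan extension and restriction
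  of presheaves. By epi-mono factorisation, each component of the comma
  category $[n]\downarrow j$ contains a unique surjection, which is initial in
  it. The colimit formula for $j_!$ thus reads
  \begin{equation}\label{eq:kan}
    (j_!Z)_n\;\simeq\sum_{e:[n]\twoheadrightarrow[k]}Z_k .
  \end{equation}
  The unit $\eta:Z\to j^*j_!Z$ is the inclusion of the summand $e=\id$, and
  the inclusion of a general summand is $e^*\circ\eta$.
\end{para}

\begin{lemma}[Eilenberg--Zilber \cite{EZ}]\label{lem:EZ}
  Every simplex of a simplicial set equals $e^*x$ for a unique surjection $e$
  and a unique nondegenerate simplex $x$.
\end{lemma}

\begin{proof}
  We recall the classical argument. For existence, take $x$ of least possible
  dimension. Suppose $e^*x=p^*y$ are two such expressions, and let $d$ be any
  section of $e$. Then $x=(pd)^*y$, so $pd$ is injective and
  $\dim x\leq\dim y$. By symmetry the dimensions agree, whence $pd=\id$ and
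  $x=y$. The sections of $e$ are jointly surjective, so $p=e$.
\end{proof}

\begin{theorem}
  The functor $j_!$ is an equivalence from $\Fun(\Dinj\op,\Spc)$ to
  $\mathbf{Split}^{\mathrm{cons}}$.
\end{theorem}

\begin{proof}
  In \eqref{eq:kan} the map $s_i$ carries the summand $e$ identically onto the
  summand $es^i$. So degeneracy maps are inclusions of summands, with indexing
  independent of $Z$, and $\eta$ identifies $Z$ with the nondegenerate
  simplices of $j_!Z$. It follows that $j_!Z$ is split and that $j_!$ sends
  every map to a conservative map.

  By adjunction, the map
  \[
    \Map(Z,W)\longrightarrow\Map(j_!Z,j_!W)\simeq\Map(Z,j^*j_!W)
  \]
  is composition with the levelwise monomorphism $\eta:W\to j^*j_!W$. It is
  therefore an equivalence onto the full subspace of maps that send each $Z_n$
  into $W_n$. These correspond to the maps $j_!Z\to j_!W$ preserving
  nondegenerate simplices, which include all conservative maps. Hence $j_!$ is
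  fully faithful as a functor to $\mathbf{Split}^{\mathrm{cons}}$.

  If $X$ is split, the full subspaces $\vec X_n$ form a subfunctor
  $\vec X\subset j^*X$. The adjoint map $j_!\vec X\to X$ restricts on the
  summand $e$ to the monomorphism $e^*:\vec X_k\to X_n$. In each degree it is
  bijective on components, by Lemma~\ref{lem:EZ} for the simplicial set
  $[n]\mapsto\pi_0X_n$. So it is an equivalence, and $j_!$ is essentially
  surjective.
\end{proof}

\end{document}
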